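# Smooth Ambiguity on Ordinary Acts

Claude

*Autonomous unpublished manuscript*

**Abstract**

We ask whether the smooth ambiguity model can be axiomatized from preferences over Anscombe–Aumann acts alone, with no restriction on the second-order belief. We show that no finite or countable list of elementary (first-order) axioms characterizes it, even with two states. The proof uses agents who evaluate uncertainty domain by domain and average the resulting certainty equivalents: such an agent is smooth exactly when certain ratios of his parameters are rational. We then characterize the full model by adding one non-elementary ingredient, a uniform tolerance, to a cancellation axiom.

# 1 Introduction

The smooth model of Klibanoff, Marinacci, and Mukerji (2005) is a standard tool for studying ambiguity in finance, insurance, and public policy. The agent holds a belief $\mu$ over probabilistic models, computes expected utility under each model, and aggregates these numbers using an index $\phi$. Its original foundation relies on bets on which model is correct, and such bets usually cannot be settled. The behavioral content of the model has been debated ever since (Epstein (2010); Klibanoff, Marinacci, and Mukerji (2012)).

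This raises the question of which axioms on ordinary acts characterize the model. Denti and Pomatto (2022) answer it when the agent believes that the state reveals the true model. With finitely many states, this means that his models have disjoint supports, which excludes the usual description of an Ellsberg urn. To our knowledge, the unrestricted case has remained open (see Section 4).

We approach it through an idea that Dillenberger and Lu (2026) developed for choice under risk. Their agent sorts prizes into domains, forms a certainty equivalent in each domain using a domain-specific curvature, and averages these certainty equivalents. We apply the same procedure to states. It reverses the order of the smooth model, since curvature now enters the inner stage and the outer stage is linear. The following examples show that the two orders can agree, but only in an irregular way.

**Example 1** (Two urns)**.** A coin selects urn 1 with probability $\theta$ and urn 2 otherwise. A red or black ball is then drawn. An act pays utility $r_i$ or $b_i$ according to the color drawn from urn $i$. The agent assigns it the value $V=\theta C_1+(1-\theta)C_2$, where

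$$C_i=-\frac1{a_i}\log\left(\tfrac12e^{-a_ir_i}+\tfrac12e^{-a_ib_i}\right),\qquad a_1=1,\quad a_2=2 .$$

He is thus more averse to uncertainty about the second urn. If $\theta=\frac12$, then

$$e^{-4V}=\left(\tfrac12e^{-r_1}+\tfrac12e^{-b_1}\right)^2\left(\tfrac12e^{-2r_2}+\tfrac12e^{-2b_2}\right).$$

His choices are therefore those of a smooth agent with $\phi(t)=-e^{-4t}$ who believes that urn 1 holds two balls and urn 2 holds one, each colored by a fair toss.

**Example 2** (Two urns continued)**.** Now let $\theta=0.51$. The agent is still smooth, but his simplest representation has $\phi(t)=-e^{-200t}$, with 102 balls in urn 1 and 49 in urn 2. If $\theta$ is irrational, he has no smooth representation at all.

Theorem 1, in Section 2.2, determines when agents of this kind are smooth and lists all of their smooth representations.

Our first main result, Theorem 2 in Section 2.3, draws the consequence. Any axiomatization of the smooth model must accept the rational values of $\theta$ and reject the irrational ones. Axioms of the usual kind, which quantify over a fixed number of acts and mixture weights, cannot do this. Nor can countably many of them, with or without smoothness assumptions on preferences. In this respect the smooth model differs from maxmin, Choquet, and variational preferences.

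Our second main result, Theorem 3 in Section 3, characterizes the unrestricted model on ordinary acts. Its key axiom is a cancellation condition that must hold with a uniform tolerance. When $\phi$ has slopes bounded above and away from zero, the tolerance is a single number. Theorem 2 shows that the existence of this number cannot be replaced by elementary axioms and that, once it is fixed, infinitely many axioms are still required.

# 2 Model

## 2.1 Smooth Representation

Let $S$ be a finite set of states and $X$ a finite set of prizes, each with at least two elements. An *act* is a function $f:S\to\Delta X$, and $\succeq$ is a binary relation on acts. Lotteries are identified with constant acts. A *utility* is an affine function $u:\Delta X\to\mathbb R$, normalized to have range $[0,1]$. We write $u(f)\in[0,1]^S$ for the vector of utilities of $f$.

**Definition 1.** The relation $\succeq$ has a *smooth* representation $(\phi,\mu)$ if it is represented by

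$$f\mapsto\int_{\Delta S}\phi\big(p\cdot u(f)\big)\,d\mu(p),$$

where $u$ is a utility, $\phi:[0,1]\to\mathbb R$ is continuous and strictly increasing, and $\mu$ is a Borel probability measure on $\Delta S$.

The utility $u$ is determined by preferences over lotteries. For $x=u(f)$, let $I(x)$ be the utility of a lottery indifferent to $f$. Then $(\phi,\mu)$ represents $\succeq$ iff

$$\phi(I(x))=\int\phi(p\cdot x)\,d\mu(p)\qquad\text{for all }x\in[0,1]^S. \tag{1}$$

For $L\ge1$, let $\mathcal S_L$ be the class of preferences that have a smooth representation with

$$t-s\le\phi(t)-\phi(s)\le L(t-s)\qquad\text{whenever } s<t .$$

After rescaling, every continuously differentiable $\phi$ with $\phi'>0$ satisfies this for some $L$. The index $-e^{-At}$, with $A>0$, can be rescaled to satisfy it iff $e^A\le L$.

## 2.2 Domain-Specific Representation

For $q\in\Delta S$ and $a>0$, let

$$C(x;q,a)=-\frac1a\log\sum_s q(s)e^{-ax_s}.$$

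**Definition 2.** The relation $\succeq$ has a *domain-specific* representation $(\theta,q,a)$ if it is represented by $f\mapsto V(u(f))$, where

$$V(x)=\sum_{i=1}^k\theta_i\,C(x;q_i,a_i), \tag{2}$$

the weights $\theta_i>0$ sum to one, $q_i\in\Delta S$, and $a_i>0$. The representation is *separated* if no $q_i$ is a point mass and any two domains with the same coefficient $a_i$ have priors with disjoint supports.

When the supports of the $q_i$ partition $S$, (2) is the pure risk formula of Dillenberger and Lu (2026), with states in place of prizes and exponential curvature in each domain. When the supports overlap, (2) is the same formula on $\{1,\dots,k\}\times S$, restricted to acts that ignore the first coordinate. In Example 1, these are the acts that depend only on color.

The function $V$ is real analytic, concave, and monotone. It satisfies $V(0)=0$ and $V(x+t\mathbf 1)=V(x)+t$. Hence $I=V$, and $\succeq$ is a variational preference in the sense of Maccheroni, Marinacci, and Rustichini (2006).

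Call positive numbers *commensurable* if all their ratios are rational.

**Theorem 1.** *Let $\succeq$ have a separated domain-specific representation $(\theta,q,a)$. Then $\succeq$ has a smooth representation iff the numbers $\theta_i/a_i$ are commensurable. More precisely, $(\phi,\mu)$ represents $\succeq$ iff there is $A>0$ such that*

(1) *each $n_i:=A\theta_i/a_i$ is an integer;*

(2) *$\phi$ is a positive affine transformation of $-e^{-At}$;*

(3) *$\mu$ is the law of $\sum_i\theta_i\hat q_i$, where the $\hat q_i$ are independent and $\hat q_i$ is the empirical distribution of $n_i$ independent draws from $q_i$.*

*Proof.* See Appendix A. $\square$

To see where the integers come from, note that adding a constant to an act adds the same constant to its value. This forces $\phi$ to be exponential, so (1) becomes

$$\int e^{-Ap\cdot x}\,d\mu(p)=\prod_i\Big(\sum_sq_i(s)e^{-a_ix_s}\Big)^{n_i}. \tag{3}$$

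The left side extends to an entire function of $x$, because probabilities are bounded. Each factor on the right vanishes somewhere in the complex domain, and an entire function can vanish only to integer order.

A single domain imposes no restriction, since we can take $A=a_1$. The obstruction arises because one coefficient $A$ must serve several domains at once.

## 2.3 Elementary Axioms

To show that no axiomatization exists, we must say what counts as an axiom. Since $S$ and $X$ are finite, an act is a vector of real numbers.

**Definition 3.** An *elementary axiom* is a sentence of first-order logic whose variables range over $\mathbb R$ and that is built from real constants, $+$, $\times$, $\exp$, $=$, $<$, and the relation $\succeq$ between acts.

Such a sentence may quantify, universally or existentially and in any order, over finitely many acts, lotteries, events, priors, and mixture weights. Completeness, transitivity, continuity, and monotonicity are elementary. So are independence, its certainty, weak certainty, and comonotonic versions, uncertainty aversion, and the sure-thing principle. The usual axiomatizations of subjective expected utility and of maxmin, Choquet, and variational preferences are thus finite lists of elementary axioms. Conditions on the derivatives of $I$ of any fixed order are also elementary. A cancellation condition imposed on sequences of every finite length is a countable list of elementary axioms.

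The following is our main impossibility result.

**Theorem 2.**

(1) *Take any finite or countable list of elementary axioms that is satisfied by every smooth preference with concave exponential $\phi$ and finitely supported $\mu$. Then the list is satisfied by a domain-specific preference that has no smooth representation.*

(2) *For each $L>1$, no finite list of elementary axioms characterizes $\mathcal S_L$.*

*Proof.* See Appendix B. $\square$

The proof of part (1) considers the family

$$V_\theta(x)=\theta\,C(x;q,1)+(1-\theta)\,C(x;q,2),\qquad\theta\in(0,1), \tag{4}$$

with $q$ uniform on $S$. By a theorem of Wilkie (1996), each elementary axiom holds on a set of $\theta$ that is a finite union of points and intervals. If the axiom holds at every rational $\theta$, it can fail at only finitely many points. A countable list therefore leaves uncountably many irrational values unexcluded.

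We add three remarks on the scope of the result.

**Subclasses.** Part (1) applies to the smooth model, and also to the versions in which $\phi$ is required to be concave, differentiable, or exponential, or $\mu$ is required to have finite support. None of these has a countable elementary axiomatization.

**Technical assumptions.** One may add any assumption, elementary or not, that all preferences in (4) satisfy, and the conclusion is unchanged. Examples are the Archimedean axiom, strict monotonicity, and real analyticity of $I$.

**Limits.** The preferences with irrational $\theta$ are limits of smooth preferences whose ambiguity aversion diverges. Part (2) shows that this is not the only difficulty. Even with a fixed bound on the slopes of $\phi$, finitely many axioms do not suffice.

# 3 Characterization

Theorem 2 leaves room for an axiom asserting that infinitely many conditions hold with a common bound. We now give a characterization of this form. The first axiom collects standard requirements.

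**Axiom 1** (Basic Conditions)**.** *The relation $\succeq$ is complete, transitive, nontrivial, and has a closed graph. Its restriction to lotteries satisfies independence. If $f(s)\succeq g(s)$ for all $s$, then $f\succeq g$.*

By standard arguments, Axiom 1 yields a utility $u$ and a function $I$ such that $I(u(f))$ represents $\succeq$ and $I(t\mathbf 1)=t$. The number $p\cdot u(f)$ is the utility of the lottery $\sum_sp(s)f(s)$, so it is revealed by choices under risk.

We next define when one list of utility levels is clearly better than another, disregarding their order.

**Definition 4.** A *tolerance* is a continuous subadditive function $c:\mathbb R\to\mathbb R$ with $c(0)=0$ and $c(d)<0$ for $d<0$. Given $v,w\in[0,1]^m$, we say that $w$ *dominates* $v$ if $\sum_jc(v_j-w_{\sigma(j)})<0$ for some permutation $\sigma$.

The leading case is $c_L(d)=\max\{d,Ld\}$ with $L\ge1$. Here $w$ dominates $v$ if the entries can be matched so that, in moving from $v$ to $w$, total gains exceed $L$ times total losses.

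Now imagine a panel of $n$ members, each holding a prior. A *comparison* is a pair of acts $(f,g)$ with $f\succeq g$. An analyst hands each member a list of comparisons to evaluate. He hopes to show that the rejected acts are better than the chosen ones, whatever the members believe. He may tailor a member's list to the beliefs of the others, but not to that member's own belief. Call $(\lfloor np(s)\rfloor)_{s\in S}$ the *rounding* of the prior $p$.

**Definition 5.** A *test* of size $(n,N)$ assigns a list of $N$ comparisons to each sequence of $n-1$ roundings. At a profile $\mathbf p=(p_1,\dots,p_n)\in(\Delta S)^n$, member $i$ receives the list assigned to the roundings of the other members' priors. For each comparison $(f,g)$ on his list, he reports $p_i\cdot u(f)$ and $p_i\cdot u(g)$. The vector $F(\mathbf p)$ collects all $nN$ reports on the first acts, and $G(\mathbf p)$ collects those on the second acts.

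A test is a finite table, so it involves finitely many observed choices.

**Axiom 2** (No Reversal)**.** *There is no test for which $G(\mathbf p)$ dominates $F(\mathbf p)$ at every profile $\mathbf p$.*

Axiom 2 is stated relative to a tolerance. It refers to neither an index $\phi$ nor a second-order belief.

**Theorem 3.**

(1) *$\succeq$ has a smooth representation iff it satisfies Axiom 1 and, for some tolerance, Axiom 2.*

(2) *$\succeq$ belongs to $\mathcal S_L$ iff it satisfies Axiom 1 and Axiom 2 with tolerance $c_L$.*

*Proof.* See Appendix C. $\square$

We outline the argument. Let $\Phi_c$ be the set of functions $\phi:[0,1]\to\mathbb R$ with $\phi(0)=0$ and $\phi(s)-\phi(t)\le c(s-t)$ for all $s,t$. Dominance is equivalent to a strictly larger sum of $\phi$-values for every $\phi\in\Phi_c$.

For necessity, draw the members independently from $\mu$. Each member's prior is then independent of his list, so on average the reports favor the chosen acts.

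For sufficiency, the difficulty is that (1) is bilinear in $(\phi,\mu)$, so a separation argument does not apply directly. Suppose there is no representation. For each fixed $\mu$, separation yields a list of comparisons that refutes $\mu$, and the proportions in this list can be chosen to vary continuously with $\mu$. The analyst gives each member the list that refutes the empirical distribution of the others. In a large panel all members receive nearly the same list, and that list refutes the empirical distribution of the whole panel.

For fixed $L$, $n$, and $N$, the absence of a reversal of size $(n,N)$ is an elementary axiom. Thus $\mathcal S_L$ has a countable elementary axiomatization, and by Theorem 2(2) it has no finite one. The union $\bigcup_L\mathcal S_L$ is characterized by the statement that some $L$ works for all sizes, and by Theorem 2(1) this statement cannot be replaced by a countable elementary list. In Examples 1 and 2, the smallest admissible $L$ is $e^4$ for $\theta=\frac12$ and $e^{200}$ for $\theta=0.51$.

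Axiom 2 is a cancellation condition, and we do not claim that it has the normative appeal of independence. Note also that covering every continuous $\phi$, as part (1) does, requires the tolerance to be a function rather than a number.

One-member tests are conventional cancellation conditions. They deliver a representation in which attitudes may vary across models, much as they vary across domains in (2).

**Proposition 1.** *Assume Axiom 1 and fix a tolerance $c$. Axiom 2 holds for all tests with $n=1$ iff $\succeq$ is represented by $f\mapsto\int\phi(p\cdot u(f))\,d\Pi(\phi,p)$ for some Borel probability measure $\Pi$ on $\Phi_c\times\Delta S$.*

*Proof.* See Appendix C. $\square$

Larger panels are what make the attitude common to all models. The next example shows that they are needed.

**Example 3.** With two states, let $\succeq$ be represented by $\frac12x_1+\frac12(x_2+x_2^2)$, where $x=u(f)$. By Proposition 1, it passes all one-member tests with tolerance $c_3$. At $x=t\mathbf 1$, we have $\partial I/\partial x_1=1/(2+2t)$. For a preference in $\mathcal S_L$, however, (1) shows that this derivative equals the constant $\int p(1)\,d\mu$ at every $t\in(0,1)$ where $\phi$ is differentiable, hence almost everywhere. So for each $L$ the preference fails some larger test.

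**Infinite state spaces.** Theorem 3 extends to simple acts on any measurable space if Axioms 1 and 2 are imposed on every finite partition, with a common tolerance. The belief $\mu$ is then a regular Borel measure on the compact set of finitely additive priors. Indeed, the pairs $(\phi,\mu)$ with $\phi\in\Phi_c$ that satisfy (1) on a given partition form a nonempty closed subset of a compact space. These sets shrink under refinement, so they have a common point.

# 4 Related literature

Existing foundations for the smooth model either enlarge the choice domain or restrict the second-order belief. Klibanoff, Marinacci, and Mukerji (2005) add second-order acts, and Seo (2009) adds lotteries over acts. Nau (2006) and Ergin and Gul (2009) use product state spaces. Cerreia-Vioglio, Maccheroni, Marinacci, and Montrucchio (2013) and Klibanoff, Mukerji, Seo, and Stanca (2022) use statistical structure or symmetry. Denti and Pomatto (2022) obtain a subjective identifiable model from ordinary acts, and Ozbek (2026) lets its components depend on the utility level while retaining identifiability.

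Minardi and Savochkin (2017) give analytic conditions for certainty-equivalent data to be consistent with a class of smooth preferences, and they too draw on complex analysis. Dembo, Kariv, Polisson, and Quah (2026) note the difficulty of testing the model nonparametrically. Theorem 3 covers every $\phi$ and $\mu$, and Theorem 2 explains why elementary foundations have required additional structure.

The averaging of domain-specific certainty equivalents is due to Dillenberger and Lu (2026), who identify and axiomatize it for lotteries. We use it for a different purpose, to construct preferences that axioms cannot distinguish from smooth ones. Each term in (2) is a multiplier criterion (Strzalecki (2011)). With a common prior, (2) is a monotone additive statistic in the sense of Mu, Pomatto, Strack, and Tamuz (2024).

Several steps in Theorem 1 have precedents. That translation invariance leads to an exponential index is known in related forms (Strzalecki (2011); Cerreia-Vioglio, Maccheroni, Marinacci, and Montrucchio (2011)). We prove the version we need because we assume no regularity of $\phi$. That a Bernoulli distribution has only integer convolution powers is classical (see Jørgensen (1987)). The beliefs in Theorem 1 are bootstrap distributions. The preprint *Smooth Ambiguity, Probabilistic Sophistication, and the Bootstrap* (arXiv:2612.40102) also connects the bootstrap to the smooth model, and we claim no novelty for the construction with one domain.

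Impossibility results for axiomatizations go back to Scott and Suppes (1958), who consider universal axioms on finite structures. Chambers, Echenique, and Shmaya (2014) study the logical form of economic theories, and Richter and Wong (2000) apply o-minimality to utility theory. Theorem 2 allows arbitrary quantifiers and countably many axioms, and it concerns complete preferences on the full domain of acts.

Finally, Axiom 2 belongs to the tradition of Scott (1964) and Tversky (1967). Dominance with tolerance $c_L$ is the almost stochastic dominance of Leshno and Levy (2002). Making a member's treatment independent of his own report is the impartiality requirement of Holzman and Moulin (2013). Using many copies to linearize a bilinear problem is the idea behind de Finetti hierarchies in optimization (Berta, Borderi, Fawzi, and Scholz (2022)).

# Appendix

## A Proof of Theorem 1

Let $e_s$ be the unit vector of state $s$. We begin with two lemmas.

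**Lemma 1.** If $(\phi,\mu)$ represents a preference with a separated domain-specific representation, then $\phi$ is a positive affine transformation of $-e^{-At}$ for some $A>0$.

*Proof.* Choose $s$ with $0<q_1(s)<1$, and put $\kappa(\varepsilon)=V(\varepsilon e_s)$. This function is smooth, $\kappa(0)=0$, and

$$\kappa''(0)=-\sum_i\theta_ia_i\,q_i(s)(1-q_i(s))<0 .$$

Let $Z=p(s)$, regarded as a random variable under $\mu$. Applying (1) to $t\mathbf 1+\varepsilon e_s$ gives

$$\mathbb E\,\phi(t+\varepsilon Z)=\phi(t+\kappa(\varepsilon))\qquad\text{for } t,\varepsilon\ge0,\ t+\varepsilon\le1. \tag{5}$$

For $\delta\in(0,1)$, let $\chi_\delta$ be a smooth probability density supported in $[0,\delta]$, and define $\phi_\delta(t)=\int\phi(t+r)\chi_\delta(r)\,dr$ on $(0,1-\delta)$. Then $\phi_\delta$ is smooth and strictly increasing. Integrating (5) shows that $\phi_\delta$ also satisfies (5) when $t>0$ and $t+\varepsilon<1-\delta$. The first two right derivatives at $\varepsilon=0$ give

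$$\mathbb E[Z]\,\phi_\delta'=\kappa'(0)\phi_\delta',\qquad \mathbb E[Z^2]\,\phi_\delta''=\kappa'(0)^2\phi_\delta''+\kappa''(0)\phi_\delta' .$$

Since $\phi_\delta'$ is not identically zero, $\mathbb E[Z]=\kappa'(0)$. Hence $\operatorname{Var}(Z)\,\phi_\delta''=\kappa''(0)\phi_\delta'$, which forces $\operatorname{Var}(Z)>0$.

Set $A=-\kappa''(0)/\operatorname{Var}(Z)>0$. This number does not depend on $\delta$, and each $\phi_\delta$ is a linear combination of $1$ and $e^{-At}$. As $\delta\to0$, $\phi_\delta\to\phi$ uniformly on compact subsets of $(0,1)$. So $\phi$ is such a combination on $(0,1)$, and by continuity on $[0,1]$. The sign follows because $\phi$ is strictly increasing. $\square$

**Lemma 2.** Let $(\theta,q,a)$ be separated. If (3) holds on $[0,1]^S$ with $A>0$ and real exponents $n_i>0$, then every $n_i$ is an integer.

*Proof.* Order the domains so that $a_1\ge\dots\ge a_k$, and argue by induction. Fix $i$ and suppose that $n_j$ is an integer for every $j<i$. Choose $s$ with $0<q_i(s)<1$, and define the entire functions

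$$M(z)=\int e^{-Azp(s)}\,d\mu(p),\qquad M_j(z)=1-q_j(s)+q_j(s)e^{-a_jz}.$$

All of them are positive on the real line. Evaluating (3) at $x=ze_s$ gives $M=\prod_jM_j^{n_j}$ on $[0,1]$. Therefore

$$\frac{M'}{M}=\sum_jn_j\frac{M_j'}{M_j}$$

on $(0,1)$, and hence on $\mathbb C$ as an identity between meromorphic functions. Taking residues, for every $z\in\mathbb C$,

$$\operatorname{ord}_zM=\sum_jn_j\operatorname{ord}_zM_j, \tag{6}$$

where $\operatorname{ord}_z$ is the order of vanishing at $z$.

The point

$$z_0=\frac1{a_i}\left(\log\frac{q_i(s)}{1-q_i(s)}+\pi\sqrt{-1}\right)$$

is a simple zero of $M_i$. We claim that $M_j(z_0)\ne0$ for all $j>i$.

- If $q_j(s)\in\{0,1\}$, then $M_j$ has no zeros. By separation, this covers the case $a_j=a_i$.
- Otherwise $a_j<a_i$. At a zero of $M_j$, the number $e^{-a_jz}$ is real and negative, so $|\operatorname{Im}z|\ge\pi/a_j>\pi/a_i=\operatorname{Im}z_0$.

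Thus (6) gives $n_i=\operatorname{ord}_{z_0}M-\sum_{j<i}n_j\operatorname{ord}_{z_0}M_j$, which is an integer. $\square$

We now prove the theorem. For $\phi(t)=-e^{-At}$ and $I=V$, equation (1) is exactly (3) with $n_i=A\theta_i/a_i$.

Suppose first that conditions (1)–(3) of the theorem hold, and let $s_{i1},\dots,s_{in_i}$ be the draws from $q_i$. For $p=\sum_i\theta_i\hat q_i$,

$$A\,p\cdot x=\sum_i\frac{A\theta_i}{n_i}\sum_{l=1}^{n_i}x_{s_{il}}=\sum_ia_i\sum_{l=1}^{n_i}x_{s_{il}} .$$

Independence of the draws gives (3), so $(\phi,\mu)$ represents $\succeq$.

Conversely, let $(\phi,\mu)$ represent $\succeq$. Lemma 1 gives the form of $\phi$, so (3) holds, and Lemma 2 shows that the $n_i$ are integers. By the previous paragraph, $\mu$ and the law of $\sum_i\theta_i\hat q_i$ have the same Laplace transform on $[0,A]^S$. Both have compact support, so they are equal.

Finally, some $A>0$ makes every $A\theta_i/a_i$ an integer iff the numbers $\theta_i/a_i$ are commensurable. $\square$

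## B Proof of Theorem 2

We use the following published result.

**Fact** (Wilkie (1996))**.** The real exponential field is o-minimal. That is, every subset of $\mathbb R$ defined by a first-order formula in $+,\times,\exp,=,<$ and real constants is a finite union of points and intervals.

Fix a utility $u$, and let $q$ be uniform on $S$. For $\theta\in(0,1)$ and $a>0$, let $\succeq_{\theta,a}$ be the preference represented by

$$\theta\,C(u(f);q,a)+(1-\theta)\,C(u(f);q,2a).$$

This representation is separated, since $|S|\ge2$ and the two coefficients differ.

The statement $f\succeq_{\theta,a}g$ is a first-order formula of the real exponential field in the variables $(f,g,\theta,a)$, because $u$ is affine and logarithms and quotients are definable. Given an elementary axiom, replace each occurrence of $\succeq$ by this formula. The result is a formula with free variables $(\theta,a)$, which is true exactly when $\succeq_{\theta,a}$ satisfies the axiom.

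*Part (1).* Set $a=1$. The numbers $\theta$ and $(1-\theta)/2$ are commensurable iff $\theta$ is rational. By Theorem 1, for rational $\theta$ the preference $\succeq_{\theta,1}$ has a smooth representation with concave exponential $\phi$ and finitely supported $\mu$. For irrational $\theta$ it has no smooth representation.

Take any axiom on the list. By the Fact, the set of $\theta\in(0,1)$ at which it fails is a finite union of points and intervals. This set contains no rational number, so it is finite. The whole list therefore fails at only countably many $\theta$, and some irrational $\theta$ satisfies every axiom on it.

*Part (2).* Let $\lambda=\log L>0$. For $r>0$, put $\theta(r)=1/(1+2r)$ and $a(r)=\lambda\theta(r)$. For $\succeq_{\theta(r),a(r)}$, the exponents in Theorem 1 are

$$n_1=\frac A\lambda,\qquad n_2=\frac{A}{\lambda}\,r .$$

By that theorem, the preference belongs to $\mathcal S_L$ iff both exponents are integers for some $A\in(0,\lambda]$. This forces $A=\lambda$. So the preference belongs to $\mathcal S_L$ iff $r$ is a positive integer.

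If finitely many elementary axioms characterized $\mathcal S_L$, their conjunction would define the set of positive integers in the real exponential field. This contradicts the Fact. $\square$

## C Proofs of Theorem 3 and Proposition 1

Fix a tolerance $c$. If $\phi\in\Phi_c$ and $s<t$, then

$$0<-c(s-t)\le\phi(t)-\phi(s)\le c(t-s).$$

So the members of $\Phi_c$ are strictly increasing, equicontinuous, and take values in $[0,c(1)]$. The set $\Phi_c$ is convex and closed, and by subadditivity it contains the restriction of $c$ to $[0,1]$. By the Arzelà–Ascoli theorem it is compact in the uniform norm.

The first lemma is a finite form of Kantorovich–Rubinstein duality.

**Lemma 3.** The list $w$ dominates $v$ iff $\sum_j\phi(v_j)<\sum_j\phi(w_j)$ for every $\phi\in\Phi_c$.

*Proof.* Let $m^*=\min_\sigma\sum_jc(v_j-w_{\sigma(j)})$. Every $\phi\in\Phi_c$ satisfies $\sum_j[\phi(v_j)-\phi(w_j)]\le m^*$. It suffices to show that this bound is attained.

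By linear programming duality for the assignment problem, there are numbers $\alpha_j,\beta_l$ with $\alpha_j-\beta_l\le c(v_j-w_l)$ for all $j,l$ and $\sum_j\alpha_j-\sum_l\beta_l=m^*$. Define

$$\psi(t)=\min_l\{\beta_l+c(t-w_l)\}.$$

Subadditivity gives $\psi(s)-\psi(t)\le c(s-t)$. Moreover, $\psi(v_j)\ge\alpha_j$ and $\psi(w_l)\le\beta_l$. Hence $\psi-\psi(0)$ belongs to $\Phi_c$ and attains $m^*$. $\square$

**Lemma 4.** Let $K$ be a nonempty compact convex set and $\mathcal H$ a family of continuous affine functions on $K$. Suppose that at each point of $K$ some member of $\mathcal H$ is negative. Then there is a finite list of members of $\mathcal H$, possibly with repetitions, whose average is negative on all of $K$.

*Proof.* By compactness, there are $H_1,\dots,H_m\in\mathcal H$ such that at each point at least one of them is negative. The image of $K$ under $(H_1,\dots,H_m)$ is compact, convex, and disjoint from $\mathbb R^m_+$. Strict separation yields nonnegative weights, summing to one, for which the weighted average of the $H_j$ is negative on $K$. Its maximum is then negative, so the weights can be taken rational. $\square$

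For a comparison $\gamma=(f,g)$, let

$$h_\gamma(\phi,p)=\phi(p\cdot u(f))-\phi(p\cdot u(g)),\qquad H_\gamma(\phi,\mu)=\int h_\gamma(\phi,p)\,d\mu(p).$$

For a list $\ell$ of comparisons, let $h_\ell$ and $H_\ell$ be the corresponding averages. These functions are bounded in absolute value by $c(1)$ on $\Phi_c$.

Let $\mathcal M$ be the set of Borel probability measures on $\Delta S$, with the Wasserstein metric induced by the maximum norm. This space is compact. Each $H_\ell$ is continuous on $\Phi_c\times\mathcal M$ and affine in $\phi$.

**Lemma 5.** Assume Axiom 1. Then Axiom 2 holds with tolerance $c$ iff $\succeq$ has a smooth representation with $\phi\in\Phi_c$.

*Proof.* Suppose $(\phi,\mu)$ represents $\succeq$ and $\phi\in\Phi_c$. Then $H_\ell(\phi,\mu)\ge0$ for every list $\ell$. Fix a test, and draw $p_1,\dots,p_n$ independently from $\mu$. The list $\ell^i$ received by member $i$ is independent of $p_i$, so

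$$\mathbb E\,h_{\ell^i}(\phi,p_i)=\mathbb E\,H_{\ell^i}(\phi,\mu)\ge0 .$$

Hence $\sum_ih_{\ell^i}(\phi,p_i)\ge0$ at some profile $\mathbf p$. By Lemma 3, $G(\mathbf p)$ does not dominate $F(\mathbf p)$.

Conversely, suppose that no pair in $\Phi_c\times\mathcal M$ represents $\succeq$. We construct a test that violates Axiom 2.

*Step 1: refuting one belief.* For every $(\phi,\mu)\in\Phi_c\times\mathcal M$, some comparison $\gamma$ has $H_\gamma(\phi,\mu)<0$. Otherwise, comparing each act with an indifferent lottery in both directions would give (1). Fixing $\mu$ and applying Lemma 4 with $K=\Phi_c$, we obtain a list $\ell$ with $\max_\phi H_\ell(\phi,\mu)<0$.

*Step 2: a continuous choice of lists.* For each list $\ell$, the function $\mu\mapsto\max_\phi H_\ell(\phi,\mu)$ is continuous. Since $\mathcal M$ is compact, there are lists $\ell_1,\dots,\ell_J$ such that the continuous functions

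$$b_j(\mu)=\max\Big\{0,\,-\max_\phi H_{\ell_j}(\phi,\mu)\Big\}$$

have a positive sum at every $\mu$. Repeating each list if necessary, we may assume that all have the same length $R$.

Put $\alpha_j=b_j/\sum_lb_l$. These functions are continuous. Whenever $\alpha_j(\mu)>0$, we have $H_{\ell_j}(\phi,\mu)\le-b_j(\mu)$ for all $\phi$. By compactness, there is $\eta>0$ such that

$$\sum_j\alpha_j(\mu)H_{\ell_j}(\phi,\mu)\le-\frac{\sum_jb_j(\mu)^2}{\sum_jb_j(\mu)}\le-\eta\qquad\text{on }\Phi_c\times\mathcal M. \tag{7}$$

*Step 3: the test.* Take $n\ge2$. For each rounding, fix a prior that has this rounding. Given a sequence of $n-1$ roundings, let $\nu$ be the empirical distribution of the corresponding priors. Choose nonnegative integers $k_1,\dots,k_J$ that sum to $n$ and satisfy $|k_j/n-\alpha_j(\nu)|\le1/n$. Assign to this sequence the list consisting of $k_j$ copies of $\ell_j$ for each $j$. This defines a test of size $(n,nR)$.

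Fix a profile $\mathbf p$, with empirical distribution $\mu_{\mathbf p}$. Let $\nu^i$ and $k^i_j$ be the objects used for member $i$. Removing one member moves the empirical distribution by at most $1/n$, and so does rounding. Thus $\nu^i$ is within $2/n$ of $\mu_{\mathbf p}$. Since the $\alpha_j$ are uniformly continuous, there are numbers $\varepsilon_n\to0$, independent of $\mathbf p$, $i$, and $j$, such that

$$|k^i_j/n-\alpha_j(\mu_{\mathbf p})|\le\varepsilon_n .$$

For every $\phi\in\Phi_c$, the average of $\phi$ over $F(\mathbf p)$ minus its average over $G(\mathbf p)$ equals

$$\frac1n\sum_i\sum_j\frac{k^i_j}{n}\,h_{\ell_j}(\phi,p_i)\le\sum_j\alpha_j(\mu_{\mathbf p})H_{\ell_j}(\phi,\mu_{\mathbf p})+Jc(1)\varepsilon_n\le-\eta+Jc(1)\varepsilon_n,$$

where the last step uses (7). For large $n$, the right side is negative. By Lemma 3, $G(\mathbf p)$ then dominates $F(\mathbf p)$ at every profile, which violates Axiom 2. $\square$

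*Proof of Theorem 3.* Every smooth preference satisfies Axiom 1. Part (2) now follows from Lemma 5, since $\Phi_{c_L}$ consists exactly of the indices in the definition of $\mathcal S_L$, normalized by $\phi(0)=0$.

For part (1), it remains to show that each continuous strictly increasing $\phi$ with $\phi(0)=0$ belongs to $\Phi_c$ for some tolerance $c$. Extend $\phi$ to $\mathbb R$ by the rule $\phi(t+1)=\phi(t)+\phi(1)$, and let

$$c(d)=\max_{t\in\mathbb R}\,[\phi(t+d)-\phi(t)].$$

The maximum exists because the bracket is continuous and periodic in $t$. The function $c$ is subadditive, vanishes at zero, and is negative for $d<0$. It is continuous because the extension is uniformly continuous. By construction, $\phi\in\Phi_c$. $\square$

*Proof of Proposition 1.* A one-member test is a single list $\ell$. By Lemma 3, it violates Axiom 2 iff $h_\ell<0$ on all of $\Phi_c\times\Delta S$. If $\Pi$ represents $\succeq$, then $\int h_\ell\,d\Pi\ge0$, so this cannot happen.

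Conversely, suppose that no such list exists. Apply Lemma 4 to the compact convex set of Borel probability measures on $\Phi_c\times\Delta S$ and the functions $\Pi\mapsto\int h_\gamma\,d\Pi$. The conclusion of that lemma would produce a list with $h_\ell<0$ everywhere, so its hypothesis fails. Thus some $\Pi$ satisfies $\int h_\gamma\,d\Pi\ge0$ for every comparison $\gamma$.

Let $W(x)=\int\phi(p\cdot x)\,d\Pi$. Comparing each act with an indifferent lottery in both directions gives $W(x)=W(I(x)\mathbf 1)$. Since $t\mapsto W(t\mathbf 1)$ is strictly increasing, $W(u(f))$ represents $\succeq$. $\square$
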